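\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Hd}{H_\partial}

\newenvironment{step}[1][]{\par\medskip\emph{Step #1.}}{\par\medskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The cluster symplectic double as an open part \protect\\ of a moduli space of local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

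\begin{document}

\maketitle

\begin{abstract}
Allegretti showed that the cluster symplectic double attached to $PGL_m$ and a surface is birational to a moduli space of local systems. We prove, for every split semisimple adjoint group, that the entire cluster variety is an open substack of the moduli space, once the framings at punctures are tagged by Weyl group elements. The untagged local systems that it misses have codimension at least half the number of triangles in an ideal triangulation, and this bound is sharp. For $PGL_m$ we determine exactly when the tags are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A cluster variety is a scheme glued from algebraic tori, usually infinitely many, by explicit birational maps. Fock and Goncharov discovered that moduli spaces of local systems on a surface carry coordinates of this kind~\cite{IHES}. Their construction for $PGL_m$ was extended to all split semisimple groups by Goncharov and Shen~\cite{GS}.

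The cluster symplectic double $\cD$ was introduced in~\cite{dilog} in order to quantize these spaces. Its geometric counterpart is a moduli space $\cD_{G,S}$, defined in~\cite{double} for an adjoint group $G$ and a surface $S$. A point of it consists of framed local systems on $S$ and on its mirror image, together with a gluing datum along the boundary. Fock and Goncharov constructed a rational map
\begin{equation}\label{eq:FG}
\cD_{G,S}\dashrightarrow\cD .
\end{equation}
Allegretti~\cite{A} extended the definition to surfaces with marked points and proved that this map is birational for $G=PGL_m$.

Birationality concerns a dense subset of one torus. Here we ask whether every point of $\cD$ is a local system, and how many local systems arise in this way. We follow the conventions of~\cite{A}: boundary circles without marked points are viewed as punctures, and $S$ has an ideal triangulation without self-folded triangles, from which the initial seed is built.

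Let $P$ be the set of punctures and $W$ the Weyl group. The group $W^P$ acts birationally on $\cD_{G,S}$ by changing the invariant flags at the punctures. Gluing copies of $\cD_{G,S}$ by this action gives the \emph{tagged moduli space}
\[
\widehat{\cD}_{G,S}=\bigcup_{w\in W^P}\cD^w_{G,S},\qquad \cD^1_{G,S}=\cD_{G,S}.
\]
It equals $\cD_{G,S}$ when there are no punctures. Our main result is the following.

\begin{theorem}\label{thm:main}
For every split semisimple adjoint group $G$, the map~\eqref{eq:FG} is birational, and its inverse extends to an open immersion
\[
\cD\hookrightarrow\widehat{\cD}_{G,S}
\]
of the whole cluster symplectic double. Each cluster torus is mapped into one of the $\cD^w_{G,S}$.
\end{theorem}

The second result shows that the codimension of the missing locus grows linearly with the size of the surface.

\begin{theorem}\label{thm:codim}
Let $N$ be the number of triangles in an ideal triangulation of $S$. The points of $\cD_{G,S}$ outside the image of $\cD$ form a closed substack of codimension at least $N/2$. Equality holds for $G=PGL_2$ and the once-punctured closed surface of any genus $g\geq1$.
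\end{theorem}

The third result says that, in the setting of~\cite{A}, the tags can rarely be omitted.

\begin{theorem}\label{thm:tags}
Let $G=PGL_m$. The inverse of~\eqref{eq:FG} extends to an open immersion $\cD\hookrightarrow\cD_{G,S}$ if and only if
\begin{enumerate}
\item $S$ has no punctures, or
\item $m=2$ and $S$ is a once-punctured closed surface, a thrice-punctured sphere, or a once-punctured disk with two marked points.
\end{enumerate}
\end{theorem}

The closest earlier results concern rings of functions. Shen~\cite{Shen} identified the regular functions on the space of framed local systems with pinnings with those on the cluster Poisson variety. Ishibashi, Oya and Shen~\cite{IOS} proved the corresponding statement for decorated local systems on unpunctured surfaces. Both proofs cover the moduli space outside codimension two. We use the result of~\cite{IOS} for polygons, and Proposition~\ref{prop:ring} adapts the covering argument. Without punctures, Theorem~\ref{thm:main} follows quickly from that proposition, because the relevant space is affine. With punctures, we apply the idea of variation of GIT: a cluster monomial is a section of a line bundle which is ample for a suitable tag.

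For $PGL_2$, tags go back to Fomin, Shapiro and Thurston~\cite{FST}, and Allegretti and Bridgeland~\cite{AB} used them to study framed local systems. Their higher rank form is the Weyl group action of~\cite{IHES,GSDT}. Fraser and Pylyavskyy~\cite{FP} studied it through the weights of cluster variables at punctures. Complements of unions of cluster tori in other cluster varieties are studied in~\cite{CGSS,BM,Beyer}.

We do not describe the image of $\cD$ exactly. Already for $PGL_2$ and a pentagon it is smaller than $\cD_{G,S}$, so the open immersion cannot be improved to an isomorphism. We also leave open the analog of Theorem~\ref{thm:tags} for other groups.

Section~\ref{sec:cluster} collects the facts about cluster varieties that we need. Section~\ref{sec:moduli} defines the moduli spaces, including the tagged one. Section~\ref{sec:main} contains the proofs of the three theorems.

The spaces, open subsets and coordinate maps below are defined over $\mathbb{Q}$. Our assertions about them can be checked after extending scalars, so we work over $\mathbb{C}$.

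\section{Cluster varieties}\label{sec:cluster}

\subsection{Cluster $K_2$- and Poisson varieties}

We write $[x]_+=\max(x,0)$.

\begin{definition}
A \emph{seed} $\bi$ is a finite set $J$ with a skew-symmetrizable integer matrix $(\varepsilon_{ij})_{i,j\in J}$. Its torus $\cX_\bi$ has coordinates $X_j$ ($j\in J$). The \emph{mutation} $\mu_k$ changes the sign of $\varepsilon_{ij}$ if $k\in\{i,j\}$, inverts $X_k$, and for $i,j\neq k$ sets
\[
\varepsilon'_{ij}=\varepsilon_{ij}+[\varepsilon_{ik}]_+\varepsilon_{kj}+\varepsilon_{ik}[-\varepsilon_{kj}]_+,
\qquad
X_i'=X_iX_k^{[\varepsilon_{ik}]_+}(1+X_k)^{-\varepsilon_{ik}}.
\]
\end{definition}

It will be convenient to collect frozen variables into a torus $\Hd$. Put
\[
L_\bi=\mathcal{O}(\Hd)[A_j^{\pm1}:j\in J],\qquad \cA_\bi=\Spec L_\bi,
\]
and write $f\doteq f'$ if $f/f'$ is a unit of $\mathcal{O}(\Hd)$. Suppose that the $X_k$ are realized as algebraically independent elements
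\begin{equation}\label{eq:p}
X_k\doteq\prod_{j\in J}A_j^{\varepsilon_{kj}}
\end{equation}
of $L_\bi$. Then $\mu_k$ replaces the \emph{cluster variable} $A_k$ by
\begin{equation}\label{eq:Amut}
A_k'=A_k^{-1}(1+X_k)\prod_{j\in J}A_j^{[-\varepsilon_{kj}]_+},
\end{equation}
and substitution shows that~\eqref{eq:p} holds in the new seed. The \emph{upper cluster algebra} $\cU$ is the intersection of the rings $L_\bi$ over all seeds obtained by mutations.

\begin{theorem}[\cite{FZ}, \cite{BFZ}]\label{thm:BFZ}
The ring $\cU$ contains all cluster variables, and $\cU=L_\bi\cap\bigcap_{k\in J}L_{\mu_k(\bi)}$ for every seed $\bi$.
\end{theorem}

To reduce to the usual formulation, move the origin of $\cA_\bi$ to a point where all $X_k=1$. Then~\eqref{eq:p} defines a seed of geometric type and full rank, whose exchange relations agree with~\eqref{eq:Amut} up to frozen monomials.

It follows that $L_\bi=\cU[f_\bi^{-1}]$, where $f_\bi=\prod_jA_j$. Thus each $\cA_\bi$ is open in $\Spec\cU$.

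\begin{lemma}\label{lem:height}
Let $\mathfrak{p}\subset\cU$ be a prime of height one and $\bi$ a seed. Then $\mathfrak{p}$ belongs to $\cA_\bi$ or to some $\cA_{\mu_k(\bi)}$. In particular, it contains at most one cluster variable of $\bi$.
\end{lemma}

\begin{proof}
Localize the finite intersection in Theorem~\ref{thm:BFZ} at $\mathfrak{p}$. If $\mathfrak{p}$ contained $f_\bi$ and every $f_{\mu_k(\bi)}$, all terms would become the field of fractions. But $\cU_{\mathfrak{p}}$ is not a field.
\end{proof}

\subsection{The cluster symplectic double}

The torus $\cD_\bi$ has coordinates $X_j,B_j$ ($j\in J$). The mutation $\mu_k$ acts on the $X_j$ as above, fixes $B_j$ for $j\neq k$, and sets
\begin{equation}\label{eq:Bmut}
B_k'=\frac{X_k\prod_jB_j^{[\varepsilon_{kj}]_+}+\prod_jB_j^{[-\varepsilon_{kj}]_+}}{(1+X_k)B_k}.
\end{equation}

\begin{definition}[\cite{dilog}]
The \emph{cluster symplectic double} $\cD$ is glued from the tori $\cD_\bi$ of a mutation class. As in~\cite{GHK}, two tori are identified along the largest open subsets on which the birational map between them is an isomorphism.
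\end{definition}

On $\cA_\bi\times_{\Hd}\cA_\bi$, mark the functions of the second factor by a circle and put $B_j=A_j^\circ/A_j$. Then
\begin{equation}\label{eq:Xcirc}
X_k^\circ=X_k\prod_jB_j^{\varepsilon_{kj}},
\end{equation}
and~\eqref{eq:Amut} implies~\eqref{eq:Bmut}.

Call $k\in J$ \emph{isolated} if $\varepsilon_{kj}=0$ for all $j\in J$. This property is invariant under mutation. Mutation at an isolated index only inverts $X_k$ and $B_k$, and it commutes with all other mutations. Hence $\cD$ is covered by the tori of \emph{essential} seeds, meaning those reached from the initial seed without mutating at isolated indices.

\begin{lemma}\label{lem:overlap}
Let $\bi,\bi'$ be essential seeds. If all coordinates $X_k'$ of $\bi'$ are regular and invertible at $z\in\cA_\bi$, then $z\in\cA_{\bi'}$.
\end{lemma}

\begin{proof}
Suppose $A_j'(z)=0$. Then $j$ is not isolated, since otherwise $A_j'=A_j$. Choose $k$ with $\varepsilon'_{kj}\neq0$ and a prime divisor through $z$ on which $A_j'$ vanishes. By Lemma~\ref{lem:height} and~\eqref{eq:p}, $X_k'$ has a zero or a pole along it, a contradiction.
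\end{proof}

\section{Moduli spaces}\label{sec:moduli}

\subsection{Preliminaries on surfaces}\label{sec:surfaces}

Let $S$ be a compact connected oriented surface with nonempty boundary and finitely many marked points on the boundary. We shrink the unmarked boundary circles to punctures. Let $V\supset P$ be the set of punctures and marked points. An \emph{ideal triangulation} is a triangulation with vertex set $V$. It has $N$ triangles, and $|V\setminus P|$ \emph{external} edges along the boundary. The other edges are \emph{internal}. A triangle is \emph{self-folded} if two of its sides are glued together; they then form a \emph{folded} edge.

The group $\pi=\pi_1(S)$ is free, say of rank $q$. It acts on the set $\mathcal{F}_\infty$ of vertices of the lifted triangulation of the universal cover. A spanning tree in the dual graph of a triangulation $T$ determines a \emph{fundamental polygon} $\Pi$ of $T$ in the universal cover, with
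\[
n=N+2
\]
vertices $c_1,\dots,c_n$. Its internal sides are matched in pairs by free generators $g_1,\dots,g_q$ of $\pi$. As a $\pi$-set, $\mathcal{F}_\infty$ is generated by the $c_k$, subject to the $2q$ relations
\begin{equation}\label{eq:pairing}
g_jc_k=c_{k'}
\end{equation}
which match the endpoints of paired sides.

Every internal edge of $T$ which is not folded is a diagonal of some fundamental polygon of $T$. Every triangulation of $\Pi$ gives an ideal triangulation of $S$.

If $N\geq2$, then some triangulation of $\Pi$ gives no self-folded triangles. Indeed, a self-folded triangle requires a vertex $v$ of $\Pi$ whose two sides are paired. The neighbors of such a vertex do not have this property, so we can use all the diagonals from $v$. Our assumption that $S$ has a triangulation without self-folded triangles therefore excludes only one triangulable surface, the once-punctured disk with one marked point.

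\subsection{The classical moduli spaces}

Let $\tG$ be the simply connected cover of $G$, with center $Z$ and Borel subgroup $B=HU$. Let $\cB=\tG/B$ and $\cA=\tG/U$ be the varieties of flags and decorated flags. Put $r=\dim H$ and $\ell=\dim\cB$.

By the Bruhat decomposition, each $\tG$-orbit in $\cA^2$ contains a unique pair $(U,xU)$ with $x$ normalizing $H$. If the underlying orbit in $\cB^2$ has codimension $s$, then the stabilizers in $\cA^2$ and $\cB^2$ have dimensions $s$ and $r+s$. A pair is \emph{generic} if $s=0$ and \emph{degenerate} otherwise. A generic pair of decorated flags has trivial stabilizer, and $x=\overline{w}_0h$ for an element $h\in H$ called its \emph{$h$-invariant}. Let $\Conf_n^\times$ be the quotient by $\tG$ of the space of $n$-tuples of decorated flags whose cyclically consecutive pairs are generic. It is a smooth affine variety.

The stack $\cX_{G,S}$ of \emph{framed local systems} parametrizes homomorphisms $\pi\to G$ with an equivariant map $\mathcal{F}_\infty\to\cB$, modulo $G$.

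We now state the results that we use about these spaces. A triangulation is \emph{decorated} by choosing a vertex and a reduced word for $w_0$ in each triangle. A decorated triangulation of an $n$-gon has a set of indices, $r$ on each edge and $\ell-r$ inside each triangle. The indices on the sides are frozen. One associates to it regular functions $A_i$ on $\Conf_n^\times$ and an exchange matrix $\varepsilon$.

\begin{theorem}[\cite{IHES}, \cite{GS}, \cite{IOS}]\label{thm:known}\mbox{}
\begin{enumerate}
\item Each $A_i$ is an eigenfunction of $H^n$. Up to sign, it is a function attached to the edge or decorated triangle carrying $i$, evaluated on the decorated flags at its vertices. The functions on an edge are, up to sign, the fundamental weights of its $h$-invariant. The entry $\varepsilon_{ki}$ is a sum of contributions of the triangles containing both indices.
\item For unfrozen $k$, the functions $X_k=\prod_iA_i^{\varepsilon_{ki}}$ depend only on the underlying flags and are algebraically independent. The seeds of all decorated triangulations of the polygon are related by mutations, and their upper cluster algebra, with frozen variables inverted, is $\mathcal{O}(\Conf_n^\times)$.
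\item Let $T$ be a decorated ideal triangulation of $S$ without self-folded triangles. Let $J$ be the set of indices not on external edges. Summing the contributions of the triangles gives a seed $\bi_T$. Define $X_k$ by lifting the triangle or quadrilateral whose interior contains $k$. These functions give a birational map $\cX_{G,S}\dashrightarrow\cX_{\bi_T}$, and the coordinates for different $T$ are related by mutations.
\end{enumerate}
\end{theorem}

The identification of the upper cluster algebra is proved in~\cite[Section~3]{IOS}. The remaining statements are in~\cite{GS}, and for $PGL_m$ in~\cite{IHES}.

We call a triple of flags \emph{regular} if it is pairwise generic and the functions $A_i$ of all decorations of the triangle are nonzero on it. Regular triples form a dense open subset of $\cB^3$.

\subsection{The symplectic double moduli space}

Choose a lift $\tilde v\in\mathcal{F}_\infty$ of each $v\in V$, and for $p\in P$ a generator $\gamma_p$ of the stabilizer of $\tilde p$. Write each $c\in\mathcal{F}_\infty$ as $\gamma_c\tilde v$, and choose a lift of each external edge. Given $\rho\in\Hom(\pi,\tG)$ and decorated flags $a_v$ ($v\in V$), put $a_c=\rho(\gamma_c)a_v$.

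\begin{definition}
Let $Y$ be the scheme of tuples $(\rho,(a_v)_{v\in V})$ such that
\begin{enumerate}
\item for each $p\in P$ we have $\rho(\gamma_p)a_p=a_p\nu_p$ with $\nu_p\in H$;
\item the decorated flags at the ends of each lifted external edge $e$ are generic.
\end{enumerate}
Let $\nu_e$ be the $h$-invariant in~(2). The $\nu_p$ and $\nu_e$ define a map $\nu:Y\to\Hd=H^{|V|}$.
\end{definition}

The group $\tG$ acts on $Y$ by conjugating $\rho$ and translating the $a_v$. The torus $H^V$ rescales the $a_v$, and $\Delta=\Hom(\pi,Z)$ multiplies $\rho$. Set
\[
K=(H^V/Z)\times\Delta,\qquad
\Gamma_1=\bigl((\tG\times H^V)/Z\bigr)\times\Delta,\qquad
\Gamma_2=\bigl((\tG\times\tG\times H^V)/Z\bigr)\times\Delta,
\]
where $z\in Z$ is embedded as $z$ in each copy of $\tG$ and as $z^{-1}$ in each copy of $H$. Since $\pi$ is free, $[Y/\Gamma_1]$ is the open substack of $\cX_{G,S}$ where the external edges are generic.

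\begin{definition}\label{def:D}
The \emph{symplectic double moduli space} is $\cD_{G,S}=[(Y\times_{\Hd}Y)/\Gamma_2]$, where $H^V$ and $\Delta$ act diagonally.
\end{definition}

This is the space of~\cite{double,A} written as a quotient stack. We identify $S$ with its mirror image. A point $(y,y^\circ)$ then gives two framed local systems, and the gluing datum sends $a_v$ to $a_v^\circ$. It is flat precisely when $\nu_p=\nu_p^\circ$. The equations $\nu_e=\nu_e^\circ$ are Allegretti's condition that the frozen coordinates agree; we understand these coordinates to be nonzero.

A nowhere vanishing vector field identifies the twisted local systems of~\cite{double,A} with ordinary ones, and another vector field changes the identification by an element of $\Delta$. Finally, dividing by $Z$ removes the central automorphisms common to all points.

\begin{lemma}\label{lem:cut}
Let $\Pi$ be a fundamental polygon. In the following, external sides are required to be generic.
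\begin{enumerate}
\item $Y/H^V$ is the scheme of flags $b_1,\dots,b_n$ and elements $\rho(g_j)\in\tG$ with $\rho(g_j)b_k=b_{k'}$ for each relation~\eqref{eq:pairing}.
\item $Y$ is the scheme of elements $\nu_p\in H$, decorated flags $a_1,\dots,a_n$ and elements $\rho(g_j)\in\tG$ with $\rho(g_j)a_k=a_{k'}h_{jk}$ for each relation~\eqref{eq:pairing}. Here $h_{jk}$ is a fixed power of $\nu_p$ if $c_k$ lies over $p\in P$, and $h_{jk}=1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) restates the presentation of $\mathcal{F}_\infty$. For~(2), form the $H$-torsor $\coprod_v\pi\times_{\mathrm{Stab}(\tilde v)}H$ over $\mathcal{F}_\infty$, where $\gamma_p$ acts on $H$ through $\nu_p$. The $a_v$ amount to a $\pi\times H$-equivariant map from this torsor to $\cA$. Lifting the generators and relations of $\mathcal{F}_\infty$ gives a presentation of the torsor, and hence the stated equations for $a_k=a_{c_k}$.
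\end{proof}

\subsection{The tagged moduli space}\label{sec:tagged}

We use a multiplicative form of the Gelfand--Graev action~\cite{GK}. For unipotent monodromy it reduces to the action of~\cite{GSDT}. Consider the smooth irreducible quasi-affine variety
\[
R=\{(g,a)\in\tG\times\cA: ga=ah\text{ for some }h\in H\}.
\]
For a simple root $\alpha_i$, let $\varphi_i:SL_2\to\tG$ be the root homomorphism and $x_i$ its upper triangular one-parameter subgroup. Let $U_i$ be the unipotent radical of the corresponding minimal parabolic subgroup. For a nonzero vector $(v_1,v_2)$, put $[v_1,v_2]=\varphi_i(M)U\in\cA$, where $M\in SL_2$ has this vector as its first column. These points are fixed by $U_i$, and
\begin{gather*}
x_i(\xi)[v_1,v_2]=[v_1+\xi v_2,v_2],\qquad
h[v_1,v_2]=[v_1,\alpha_i(h)^{-1}v_2]h,\\
[zv_1,zv_2]=[v_1,v_2]\alpha_i^\vee(z).
\end{gather*}

Given $(g,a)\in R$, write $a=g'U$ and $g'^{-1}gg'\in h\,x_i(\xi)U_i$, and put $\alpha=\alpha_i(h)$. Let $E_i\subset R$ be the codimension two locus $\xi=0$, $\alpha=1$. It is the locus where $g$ acts trivially on the projective line $g'\varphi_i(SL_2)B/B$. Outside it, define
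\[
\sigma_i(g,a)=\bigl(g,\ g'[\xi,\alpha^{-1}-1]\bigr).
\]
Replacing $g'$ by $g'x_i(z)$ replaces $\xi$ by $\xi-z(\alpha^{-1}-1)$, so $\sigma_i$ is well defined.

By the formulas above, $\sigma_i$ takes values in $R$ and replaces $h$ by $s_i(h)$. It commutes with $\tG$ and with multiplication of $g$ by $Z$, and it twists the action of $H$ by $s_i$. It preserves the projective line just mentioned, and hence $R\setminus E_i$. When $\alpha\neq1$ we can take $\xi=0$, and we find $\sigma_i^2(g,a)=(g,a\,\alpha_i^\vee(\alpha))$. Therefore $\sigma_i$ is an automorphism of $R\setminus E_i$, and so of $\mathcal{O}(R)$.

The $\sigma_i$ generate a group $\Sigma$ of automorphisms of $\Spec\mathcal{O}(R)$, which contains $R$ as an open subset. The action on $h$ gives a surjection $\Sigma\to W$. A general $g$ has only one invariant flag with given $h$, so an element of the kernel rescales $a$ by an $H$-valued rational function. This function is regular outside codimension two, hence on all of $R$. Thus $\sigma(R)$ depends only on the image $w\in W$ of $\sigma$. We denote it by $R^w$ and put $\widehat R=\bigcup_wR^w$.

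Define $\widehat Y$ like $Y$, but with $(\rho(\gamma_p),a_p)\in R$ replaced by a point of $\widehat R$ over $\rho(\gamma_p)$. This is a separated scheme of finite type. The map $\nu$ and the action of $\Gamma_1$ extend to it. The group $\Sigma^P$ acts on $\widehat Y$, and the translates $Y^w$ ($w\in W^P$) of $Y$ form an open cover.

\begin{definition}
The \emph{tagged moduli space} $\widehat\cD_{G,S}$ is the union of the open substacks
\[
\cD^w_{G,S}=[(Y^w\times_{\Hd}Y^w)/\Gamma_2]\subset[(\widehat Y\times_{\Hd}\widehat Y)/\Gamma_2].
\]
Each of them is isomorphic to $\cD_{G,S}$.
\end{definition}

\section{The main results}\label{sec:main}

All our spaces are products over the simple factors of $G$, so we assume from now on that $G$ is simple. We fix a decorated ideal triangulation $T$ without self-folded triangles and take $\bi_T$ as the initial seed. The pair $(G,S)$ is called \emph{exceptional} if $G=PGL_2$ and $S$ is a once-punctured torus or a thrice-punctured sphere.

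\subsection{Dimension estimates}

Let $C$ be an irreducible $\tG$-variety with an equivariant map to $\cB^n$, whose factors are labeled by the vertices of a polygon $\Pi$. For a set $Q$ of vertices, let $\kappa(Q)$ be the codimension of the image of $C$ in $\cB^Q$. It vanishes on single vertices. A chord $s$ is degenerate on $C$ exactly when $\kappa(s)>0$. Viewing $Q$ as a polygon, put
\[
\delta(Q)=2\kappa(Q)-\sum_{\text{sides $s$ of $Q$}}\kappa(s).
\]

\begin{lemma}\label{lem:kappa}\mbox{}
\begin{enumerate}
\item The increment $\kappa(Q\cup\{v\})-\kappa(Q)$ is nonnegative and nondecreasing in $Q\not\ni v$.
\item If a diagonal cuts $Q$ into $Q'$ and $Q''$, then $\delta(Q)\geq\delta(Q')+\delta(Q'')$.
\item If $\kappa$ takes the values $s_1\geq s_2\geq s_3$ on the sides of a triangle $t$, then $\kappa(t)\geq s_1+s_2$. Hence $\delta(t)\geq s_1+s_2-s_3$ and $\delta(t)\geq\kappa(t)/2$.
\item If $C\subset Y$ and $\Pi$ is a fundamental polygon, then $\dim C\leq n\ell+rq+r|V|-\delta(\Pi)/2$.
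\end{enumerate}
\end{lemma}

\begin{proof}
Transcendence degree is submodular, so $\kappa(Q'\cup Q'')+\kappa(Q'\cap Q'')\geq\kappa(Q')+\kappa(Q'')$. This gives the first three parts. By Lemma~\ref{lem:cut}, a general fiber of $C\to\cB^n$ has dimension at most $r|V|+rq+\frac12\sum_s\kappa(s)$, summed over the sides of $\Pi$. This gives the last part.
\end{proof}

Let $Y^\Pi\subset Y$ be the open set where all sides of $\Pi$ are generic. By Lemma~\ref{lem:cut}, the map $Y^\Pi\to\cB^n$ is smooth with connected fibers.

\begin{proposition}\label{prop:normal}
The scheme $Y$ is an integral local complete intersection of dimension $n\ell+rq+r|V|$. If $(G,S)$ is not exceptional, then at most one edge of $T$ is degenerate along any prime divisor of $Y$, and $Y$ is normal.
\end{proposition}

\begin{proof}
Let $\Pi$ be a fundamental polygon of $T$. Locally, $Y/H^V$ is cut out in $\cB^n\times\tG^q$ by $2q\ell$ equations. So every component of $Y$ has at least the stated dimension. By Lemma~\ref{lem:kappa}, the complement of the smooth irreducible set $Y^\Pi$ has smaller dimension. This proves the first assertion.

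Suppose an edge $e$ is degenerate along a prime divisor. This divisor is $\tG$-stable, and $\sum_t\delta(t)\leq\delta(\Pi)\leq2$, summed over the triangles of $T$. The two triangles $t,t'$ adjacent to $e$ each contribute at least $1$. So they contribute exactly $1$, and no other triangle has a degenerate side. By Lemma~\ref{lem:kappa}(3), the values on the sides of $t$ are either $(1,0,0)$, or $(1,1,1)$ with $\kappa(t)=2$. The same holds for $t'$. If both have type $(1,0,0)$, then $e$ is the only degenerate edge.

Suppose $t$ has type $(1,1,1)$. Then $t$ and $t'$ share all three sides, so $S$ is a once-punctured torus or a thrice-punctured sphere. Fix the first flag of $t$ to be $B$. Since $\kappa(t)=2$, the other two range over a dense subset of a product $D\times D'$ of Schubert divisors. So no flag in $D$ is generic to a flag in $D'$. A Schubert divisor contains $wB$ for all $w$ outside one coset of a maximal parabolic subgroup of $W$. If $r\geq2$, such subgroups have index at least $3$. Then some $w$ has $wB\in D$ and $ww_0B\in D'$, a contradiction. Hence $(G,S)$ is exceptional.

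In the other cases, every prime divisor meets the smooth set $Y^\Pi$ for a suitable fundamental polygon of $T$. Normality follows from Serre's criterion.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $O_k\subset\cA^2$ ($k\in\mathbb{Z}/n$) be $\tG$-orbits, and let $s$ be the sum of the codimensions of their images in $\cB^2$. Assume $n\geq4$, or $n=3$ and $s=0$. Then
\[
F=\{(a_k)\in\cA^n:(a_k,a_{k+1})\in O_k\text{ for all }k\}
\]
has dimension at most $n\ell-s/2$.
\end{lemma}

\begin{proof}
Take a general point of a component $F_0$. Let $M$ be the stabilizer of its underlying flags $b_1,\dots,b_n$, and let $\mathfrak{u}_k$ be the Lie algebra of the stabilizer of $a_k$. Every tangent vector comes from a tuple $(\eta_k)\in\mathfrak{g}^n$ with $\eta_k-\eta_{k-1}\in\mathfrak{u}_k$, where $\eta_k$ moves the $k$th pair. The orthogonal complement of $\sum\mathfrak{u}_k$ under the Killing form is the Lie algebra of $M$. So these tuples form a space of dimension $n\ell+\dim M$. Those with all $\eta_k\in\mathfrak{u}_k\cap\mathfrak{u}_{k+1}$ give the zero vector. Hence
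\begin{equation}\label{eq:first}
\dim F_0\leq n\ell-s+\dim M.
\end{equation}
If $M$ contains no nontrivial torus, its Lie algebra lies in each $\mathfrak{u}_k\cap\mathfrak{u}_{k+1}$. Then $\dim M\leq s/n$ and we are done.

Otherwise, consider all tuples $(H',b_1,\dots,b_n)$ where $H'$ is a maximal torus fixing $b_1,b_2$ and some nontrivial subtorus of $H'$ fixes every $b_k$. The fixed locus of such a subtorus in $\cB$ is a finite union of flag varieties of its centralizer, a proper Levi subgroup. As $G$ is simple, at least $r$ positive roots lie outside this subgroup: sum the simple roots along the paths in the Dynkin diagram which start at an omitted node. So the fixed locus has dimension at most $\ell-r$. For given $H'$ there are finitely many such loci and finitely many choices of $b_1,b_2$. The tuples therefore form a set of dimension at most $2\ell+(n-2)(\ell-r)$.

The fiber of this set over our flags is nonempty and contains an $M$-orbit of dimension at least $\dim M-r$. The fibers of $F\to\cB^n$ have dimension at most $r$, because $a_k$ and $b_{k+1}$ determine $a_{k+1}$. Thus
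\[
\dim F_0\leq n\ell-(n-3)r-[\dim M-r]_+.
\]
This settles $n=3$. For $n\geq4$ it gives $\dim F_0\leq n\ell-\dim M$, and we average this with~\eqref{eq:first}.
\end{proof}

\begin{proposition}\label{prop:flat}
The map $\nu:Y\to\Hd$ is flat, of relative dimension $n\ell+rq$.
\end{proposition}

\begin{proof}
Fix the value of $\nu$ and use Lemma~\ref{lem:cut}(2). The orbits $O_k$ on external sides are fixed, and those on paired sides determine each other. So the tuple of orbits varies in finitely many families of dimension at most $rq$. For given orbits, the decorated flags contribute at most $n\ell-s/2$ dimensions by Lemma~\ref{lem:fiber}; if $n=3$, all sides are external. The $\rho(g_j)$ contribute $s/2$. Hence the fibers have dimension at most $\dim Y-\dim\Hd$. Since $Y$ is Cohen--Macaulay and $\Hd$ is smooth, $\nu$ is flat.
\end{proof}

\begin{proposition}\label{prop:small}
If $(G,S)$ is not exceptional, then $\widehat Y$ is normal and irreducible, and $\widehat Y\setminus Y$ has codimension at least two.
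\end{proposition}

\begin{proof}
Let $E_{p,i}\subset Y$ be the locus where $(\rho(\gamma_p),a_p)\in E_i$. The corresponding generator of $\Sigma^P$ is an automorphism of $Y\setminus E_{p,i}$. So it suffices to prove that $E_{p,i}$ has codimension at least two.

We work on $[Y/\Gamma_1]$ and put $\alpha=\alpha_i(\nu_p)$. Let $e_1,\dots,e_d$ be the edges leaving $p$, in cyclic order; a loop occurs twice. Consecutive edges are distinct, since $T$ has no self-folded triangles. Where an internal edge is generic, we can cut along it and reglue by an element $h\in H/Z$ of the torus fixing its two flags. This \emph{shear} does not change the configuration of flags in any triangle. With suitable orientations, it multiplies the Cartan part of the monodromy by $h$ at one end of the edge and by $w_0(h)^{-1}$ at the other.

Let $\mathbb{T}$ be the product of the shear tori of the internal edges. It multiplies $\alpha$ by $\tau_1\cdots\tau_d$, where $\tau_j$ is a simple root of the factor belonging to $e_j$. In particular, $\alpha$ is not constant. Suppose that an irreducible divisor $\mathcal{E}$ lies in $E_{p,i}$, so that $\alpha=1$ on it. If an edge were degenerate along $\mathcal{E}$, it would be the only one, and shears along all other edges would preserve a dense subset of $\mathcal{E}$. One of these edges ends at $p$, and its shears change $\alpha$. So $\mathcal{E}$ meets the locus where all edges are generic, and we restrict to that locus.

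This locus is a $\mathbb{T}$-torsor over the product, over all triangles, of the stacks of pairwise generic triples. The base is smooth and connected, and $\mathcal{E}$ is a component of the subtorsor $\{\alpha=1\}$. Hence $\mathcal{E}$ surjects onto the base. It is stable under the identity component $\mathbb{T}_0$ of $\ker(\tau_1\cdots\tau_d)$.

Normalize the flag at $\tilde p$ to be $B$, and let $b^-$ be the opposite flag fixed by $H$. Going once around $\tilde p$, the far ends of the edges carry flags $u_1b^-,\dots,u_{d+1}b^-$ with $u_j\in U$. Let $\chi:U\to U/U_i=\mathbb{C}$ be the projection, and put $z_j=\chi(u_{j+1})-\chi(u_j)$. The monodromy acts on $U/U_i$ by $z\mapsto\alpha(z+\xi)$, so $\sum z_j=0$ on $\mathcal{E}$. Up to a common factor, shearing multiplies $z_j$ by $\tau_1\cdots\tau_j$. Therefore
\[
\sum_{j=1}^dz_j\,\tau_1\cdots\tau_j=0\quad\text{on }\mathbb{T}_0
\]
at every point of $\mathcal{E}$.

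For general triangles all $z_j$ are nonzero, so each character in this sum agrees on $\mathbb{T}_0$ with another one. The $j$th and $j'$th agree, for $j<j'$, only if $\tau_{j+1}\cdots\tau_{j'}$ is a rational power of $\tau_1\cdots\tau_d$. No factor occurs more than twice, so the power is $1/2$ and $j'=j+d/2$. As this happens for every $j$, we get $\tau_j=\tau_{j+d/2}$. Thus $e_j=e_{j+d/2}$, and $z_j=-z_{j+d/2}$ on $\mathcal{E}$. The $j$th and $(j+d/2)$th corners at $p$ lie between the same two edges, so they belong to different triangles. All edges at $p$ are loops, so this applies to each corner of a triangle at $p$. Hence $S$ consists of two triangles sharing all three sides. Since $(G,S)$ is not exceptional, $r\geq2$.

We claim that some $u\in U_i$ makes $ub^-$ generic to $b^-$. Otherwise the divisor $\overline{U_ib^-}$ would be a component of the locus of flags degenerate to $b^-$. It would then be stable under both $U_i$ and the stabilizer of $b^-$. These groups generate $\tG$, since $U_i$ contains the highest root subgroup. This proves the claim. We can therefore choose the two triangles so that $z_1=0$ and $z_{1+d/2}\neq0$. This contradicts the surjectivity of $\mathcal{E}$ onto the base.
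\end{proof}

\subsection{Construction of coordinates}

For $j\in J$, lift the edge or triangle carrying $j$ and evaluate the function $A_j$ on the decorated flags $a_c$ at its vertices. Another lift changes these, up to the action of $\tG$, by powers of the $\nu_p$. We thus get $\tG$-invariant rational functions $A_j$ on $Y$, defined up to $\doteq$. They are eigenfunctions of $K$, and~\eqref{eq:p} holds by Theorem~\ref{thm:known}. The map~\eqref{eq:FG} is given by
\[
X_j=X_j(y),\qquad B_j=A_j(y^\circ)/A_j(y).
\]

\begin{lemma}\label{lem:local}
Let $\Pi$ be a fundamental polygon of $T$. Let $\bi$ be obtained from $\bi_T$ by a possibly empty sequence of mutations at indices interior to $\Pi$. Let $\Omega\subset\Conf_n^\times$ be the cluster torus obtained by the same mutations. Then the $A_j$ and $\nu$ make the preimage of $\Omega$ in $Y^\Pi$ a $\tG$-torsor over $\cA_\bi$.
\end{lemma}

\begin{proof}
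The group $\tG$ acts simply transitively on generic pairs with a given $h$-invariant. By Lemma~\ref{lem:cut}, $Y^\Pi$ is therefore a $\tG$-torsor over the subscheme of $H^P\times\Conf_n^\times$ on which the $h$-invariants of paired sides match. These equations express the variables on one side of each pair as those on the other side times monomials in the $\nu_p$. Over $\Omega$, the subscheme is thus a torus. Its coordinates are $\nu$, the variables on one side of each pair, and the interior variables of $\Omega$.

For interior indices $j,k$, the functions $X_k$ and the entries $\varepsilon_{kj}$ are the same for $\Pi$ and for $S$, and this persists under our mutations. By~\eqref{eq:Amut} and induction, the interior variables for $\Pi$ and for $S$ differ by Laurent monomials in the side variables and units of $\mathcal{O}(\Hd)$. So the torus is $\cA_\bi$.
\end{proof}

In particular, the field of $\tG$-invariant rational functions on $Y$ is the fraction field of $L_{\bi_T}$, and we are in the setting of Section~\ref{sec:cluster}.

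\begin{lemma}\label{lem:K}
For every seed $\bi$, the map $\cA_\bi\to\cX_\bi$ is a $K$-torsor.
\end{lemma}

\begin{proof}
By~\eqref{eq:Amut}, all cluster variables are eigenfunctions of $K$, so $K$ acts on $\cA_\bi$ by translations. By Lemma~\ref{lem:local}, $[\cA_\bi/K]$ shares a dense open substack with $\cX_{G,S}$. A general triple of flags has trivial stabilizer in $G$, so $K$ acts generically freely, hence freely. By Theorem~\ref{thm:known}(3), a general fiber of the map is one orbit. Since the map is a translate of a surjective homomorphism of tori, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:ring}
Suppose $(G,S)$ is not exceptional. Then the open sets of Lemma~\ref{lem:local} for $\bi_T$ and the seeds $\mu_k(\bi_T)$ cover $\widehat Y$ outside codimension two, and
\[
\mathcal{O}(\widehat Y)^{\tG}=\cU.
\]
\end{proposition}

\begin{proof}
Every $k\in J$ is interior to some fundamental polygon of $T$, so these open sets exist. By Propositions~\ref{prop:normal} and~\ref{prop:small}, every prime divisor meets $Y^\Pi$ for some fundamental polygon $\Pi$ of $T$. By Theorem~\ref{thm:known}(2) and Lemma~\ref{lem:height}, the initial torus of $\Conf_n^\times$ and its neighbors cover it outside codimension two. Their complement is $H^n$-stable, so it comes from a subset of $\cB^n$ of codimension at least two. Since $Y^\Pi\to\cB^n$ is smooth, the first assertion follows.

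As $\widehat Y$ is normal, an invariant rational function is regular exactly when it lies in $L_{\bi_T}$ and in all $L_{\mu_k(\bi_T)}$. Now apply Theorem~\ref{thm:BFZ}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first realize each torus $\cA_\bi$ geometrically. We then pass to the double, and finally compare the gluings.

\begin{step}[1]
For each essential seed, there is a $\Gamma_1$-stable open set $Y_\bi$, contained in some $Y^w$, which is a $\tG$-torsor over $\cA_\bi$.
\end{step}

Suppose first that $(G,S)$ is not exceptional. Let $Y_\bi\subset\widehat Y$ be the locus where all cluster variables of $\bi$ are nonzero. The torus $H^P$ fixes $\nu$ and maps to $K$ with finite kernel. By Lemma~\ref{lem:K}, the $H^P$-weights of the $A_j$ span a lattice of full rank. So there is a monomial $f=\prod_jA_j^{n_j}$, with all $n_j>0$, whose weight at each puncture lies on no wall of a Weyl chamber. Choose $\sigma\in\Sigma^P$ such that $f'=\sigma^*f$ has strictly dominant weight at every puncture.

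Let $Y_0$ be the space of tuples $(\rho,(a_v)_{v\notin P})$ whose external edges are generic. It is affine. Indeed, the product of the fundamental weights of all the $\nu_e$ is a section of an ample line bundle on $\tG^q\times\cB^{V\setminus P}$, and $Y_0$ is an $H^{V\setminus P}$-torsor over its nonvanishing locus.

Now $Y/H^P$ is closed in $Y_0\times\cB^P$, and $f'$ is a section of an ample line bundle on it. Hence $Y\cap\{f'\neq0\}$ is affine. Its image under $\sigma$ is $Y^w\cap Y_\bi$, where $w$ is the image of $\sigma$ in $W^P$. By Proposition~\ref{prop:small}, the complement of this set in $Y_\bi$ has codimension at least two. But the complement of a dense affine open set in a separated variety has pure codimension one. So $Y_\bi$ is affine and contained in $Y^w$.

By Proposition~\ref{prop:ring}, $\mathcal{O}(Y_\bi)^{\tG}=\cU[f^{-1}]=L_\bi$. All stabilizers of $\tG$ on $Y^w\cong Y$ are unipotent, since they fix a decorated flag. A closed orbit in $Y_\bi$ is affine, so its stabilizer is reductive by Matsushima's criterion, and hence trivial. Every orbit closure contains a closed orbit. It follows that all orbits are closed and free. By Luna's slice theorem~\cite{Luna}, $Y_\bi\to\cA_\bi$ is a $\tG$-torsor. For the seeds of Lemma~\ref{lem:local}, $Y_\bi$ equals the open set described there, since one torsor contains the other.

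It remains to treat the exceptional pairs. For the thrice-punctured sphere, $\varepsilon=0$. The only essential seed is $\bi_T$, and Lemma~\ref{lem:local} applies. For $PGL_2$ and any once-punctured closed surface, the unique vertex of a triangulation has valence $3N\geq6$. So adjacent sides of a quadrilateral are never identified, and~\eqref{eq:Amut} is the Ptolemy relation for a flip, up to $\doteq$. Thus every seed comes from a triangulation, and its variables are the edge functions, which are regular on $Y$. We take $Y_\bi$ to be their nonvanishing locus in $Y$ and apply Lemma~\ref{lem:local} to that triangulation.

\begin{step}[2]
The open substack $\cV_\bi=[(Y_\bi\times_{\Hd}Y_\bi)/\Gamma_2]$ of $\cD^w_{G,S}$ is isomorphic to $\cD_\bi$.
\end{step}

By Step~1, $\cV_\bi=[(\cA_\bi\times_{\Hd}\cA_\bi)/K]$. The functions $B_j=A_j^\circ/A_j$ identify the fiber product with $\cA_\bi\times\mathbb{G}_m^J$, and $K$ acts trivially on the second factor. By Lemma~\ref{lem:K}, the functions $X_j,B_j$ give an isomorphism $\cV_\bi\cong\cD_\bi$. The transition maps are those defining $\cD$, since~\eqref{eq:Amut} implies~\eqref{eq:Bmut}.

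The scheme $Y$ is irreducible, and both projections $Y\times_{\Hd}Y\to Y$ are flat. So $\cV_{\bi_T}$ is dense in $\cD_{G,S}$, and~\eqref{eq:FG} is birational.

\begin{step}[3]
The union of the $\cV_\bi$ is isomorphic to $\cD$.
\end{step}

The transition map from $\cD_\bi$ to $\cD_{\bi'}$ is an isomorphism on $\cV_\bi\cap\cV_{\bi'}$. Conversely, suppose it is defined at a point $(y,y^\circ)$ of $\cV_\bi$. By~\eqref{eq:Xcirc}, the functions $X_k'(y)$ and $X_k'(y^\circ)$ are regular and invertible there. Both projections to $\cA_\bi$ are smooth, so the $X_k'$ are regular and invertible at the images of $y$ and $y^\circ$. By Lemma~\ref{lem:overlap}, the variables of $\bi'$ are nonzero at both points. Thus the point lies in $\cV_{\bi'}$, and the $\cV_\bi$ overlap exactly as the tori of $\cD$ do.
\end{proof}

We will need a description of $Y_\bi$ that does not refer to $T$.

\begin{lemma}\label{lem:intrinsic}
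Suppose $N\geq3$, or $N=2$ and $G=PGL_m$ with $m\geq3$. Then there are no isolated indices, and $Y_\bi$ is the locus in $\widehat Y$ where all coordinates $X_k$ of $\bi$ are regular and invertible. In particular, the collection of the sets $Y_\bi$ is independent of $T$.
\end{lemma}

\begin{proof}
Let $k$ be isolated. Let $Q$ be the lifted triangle containing $k$, or the lifted quadrilateral if $k$ lies on an edge. The interior indices of $Q$ are not identified in $S$ with other indices of $Q$. So $X_k$ is a nonconstant monomial in the variables on the sides of $Q$. It is invariant under rescaling at each vertex. If it involves one side, it must therefore involve the next, and so it involves every side. Since $k$ is isolated, every side of $Q$ is external or glued to another side of $Q$. Hence $Q$ covers $S$.

This is impossible if $N\geq3$. If $N=2$, then $k$ lies on an edge. But in the quiver of~\cite{IHES} for $m\geq3$, every such index is joined to an index inside a triangle. So there are no isolated indices.

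By Proposition~\ref{prop:ring} and Lemma~\ref{lem:height}, at most one variable of $\bi$ vanishes along any prime divisor of $\widehat Y$. The description of $Y_\bi$ follows as in Lemma~\ref{lem:overlap}. The last assertion follows from Theorem~\ref{thm:known}(3).
\end{proof}

\subsection{The complement of the image}

\begin{lemma}\label{lem:regular}
Let $N\geq3$. Suppose that all triangles of some ideal triangulation, possibly with self-folded triangles, are regular for both $y$ and $y^\circ$. Then some $Y_\bi$ contains both points.
\end{lemma}

\begin{proof}
Take a fundamental polygon $\Pi$ of this triangulation. By Section~\ref{sec:surfaces} and Lemma~\ref{lem:intrinsic}, we may assume that $\Pi$ is also a fundamental polygon of $T$. By Theorem~\ref{thm:known}(2), both points map to one cluster torus of $\Conf_n^\times$. Now apply Lemma~\ref{lem:local}.
\end{proof}

The next lemma is the combinatorial core of Theorem~\ref{thm:codim}. Let $C'$ and $C''$ be irreducible $\tG$-varieties with equivariant maps to $\cB^n$. Denote their functions by $\kappa'$ and by $\kappa'',\delta''$, and assume that $\kappa'$ vanishes on the sides of $\Pi$. Call a chord \emph{degenerate} if it is degenerate on $C'$ or on $C''$. Call a triangle in $\Pi$ \emph{good} if
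\begin{itemize}
\item it is regular at general points of both $C'$ and $C''$, or
\item it has exactly one degenerate side, and this is a side of $\Pi$.
\end{itemize}
The \emph{ear} at a vertex is the triangle formed with its two neighbors. Its \emph{base} is the chord joining the neighbors.

\begin{lemma}\label{lem:ears}
Suppose $\Pi$ has no triangulation by good triangles.
\begin{enumerate}
\item We have $\kappa'(\Pi)+\delta''(\Pi)\geq n-2$.
\item Suppose also that $n\geq4$ and that $\kappa'$ vanishes on the base of some ear. Then there is a vertex $v$ such that $\kappa'$ vanishes on the base of its ear and $\kappa'(\Pi\setminus v)+\delta''(\Pi)\geq n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=3$, then $\kappa'(\Pi)+\kappa''(\Pi)>0$, and~(1) follows from Lemma~\ref{lem:kappa}(3). Let $n\geq4$. By Lemma~\ref{lem:kappa}(1), we have the following observation.
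\begin{quote}
($*$) If adding $v$ to $Q$ increases neither $\kappa'$ nor $\kappa''$, then $v$ forms a good triangle with every side of $\Pi$ contained in $Q$.
\end{quote}

Suppose the ear at some vertex $v$ is good. Its base is then nondegenerate, and $\Pi\setminus v$ satisfies the hypothesis. So $\kappa'(\Pi\setminus v)+\delta''(\Pi\setminus v)\geq n-3$. Let $d',d''$ be the increments of $\kappa',\kappa''$ when $v$ is put back. By Lemma~\ref{lem:kappa}, $d''$ is at least the sum of $\kappa''$ over the two sides at $v$. Hence $\delta''(\Pi)\geq\delta''(\Pi\setminus v)+d''$, which proves~(2). If $d'=d''=0$, then by~($*$) the diagonals from $v$ give a triangulation by good triangles. So $d'+d''\geq1$, which proves~(1).

Now suppose no ear is good. Number the vertices cyclically and put $s_k=\kappa''(\{k,k+1\})$. Let $d_k',d_k''$ be the increments when $k+1$ is added to $\{1,\dots,k\}$. Then $d_k''\geq s_k$ and $d_{n-1}''\geq s_n$. For $2\leq k\leq n-1$, observation~($*$) gives $d_k'+d_k''\geq1$, and so $d_k'+2d_k''\geq s_k+1$. Summing, we get
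\[
\kappa'(\Pi)+\delta''(\Pi)\geq n-2+s_1-s_n.
\]
A numbering with $s_n$ minimal gives~(1). For any numbering, we may instead omit $d'_{n-1}$ and use $2d''_{n-1}\geq s_{n-1}+s_n$. This gives $\kappa'(\Pi\setminus n)+\delta''(\Pi)\geq n-3$, and hence~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
For $N\leq2$, the bound follows from the density of $\cV_{\bi_T}$. Assume $N\geq3$, so that $n\geq5$. Let $C$ be an irreducible component of the complement of $\bigcup_\bi Y_\bi\times_{\Hd}Y_\bi$ in $Y\times_{\Hd}Y$. Let $C_1,C_2\subset Y$ be the closures of its projections. They are $\tG$-stable.

\begin{step}[1]
Finding a polygon with no good triangulation
\end{step}

Start with an ideal triangulation, and repeatedly retriangulate a fundamental polygon by good triangles. This creates no degenerate edge and removes all degenerate diagonals. It also leaves no degenerate folded edge, because a good triangle has at most one degenerate side. After the first move, we can therefore make any remaining degenerate edge a diagonal of the next polygon. So the process either meets a polygon with no good triangulation, or ends with a triangulation whose triangles are all regular.

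Suppose that every ideal triangulation has an edge which is degenerate on $C_1$. Run the process with $C'=\cB^n$ and $C''=C_1$. It meets a polygon with no good triangulation, so $\delta''(\Pi)\geq N$ by Lemma~\ref{lem:ears}(1). By Lemma~\ref{lem:kappa}(4), $C_1$ has codimension at least $N/2$. By Proposition~\ref{prop:flat}, so does $C$.

Otherwise, start with a triangulation with no edge degenerate on $C_1$, and run the process with $C'=C_1$ and $C''=C_2$. By Lemma~\ref{lem:regular}, it meets a polygon $\Pi$ with no good triangulation. The sides of $\Pi$ and the base of at least one ear are generic on $C_1$. We keep this polygon in the next two steps.

\begin{step}[2]
Passing to a fiber
\end{step}

Replace $C$ by a dense open $\tG\times\tG$-stable subset on which the relative positions of all pairs of vertices of $\Pi$, and the regularity of all triples, are constant in both factors. Fix $y^\circ$ and the $h$-invariants for $y$ of one side in each of the $q$ pairs. Let $C'$ now be an irreducible component of a nonempty fiber obtained in this way. Replacing $C_1$ by $C'$ does not change the good triangles.

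By Lemma~\ref{lem:cut}, $C'$ embeds in a variety $F$ as in Lemma~\ref{lem:fiber}, with generic sides. Put $\theta=n\ell-\dim C'\geq0$. We have $\dim C\leq\dim C_2+rq+\dim C'$. Lemma~\ref{lem:kappa}(4) and Proposition~\ref{prop:flat} then give
\begin{equation}\label{eq:codim}
2\codim C\geq2\theta+\delta''(\Pi).
\end{equation}

Suppose $\kappa'$ vanishes on the base of the ear at $v$. The flags on $\Pi\setminus v$ determine the decorated flags there up to $r$ parameters. Given these, $a_v$ varies in dimension at most $3\ell-\dim\tG=\ell-r$, by the case $n=3$ of Lemma~\ref{lem:fiber}. Thus $\dim C'\leq n\ell-\kappa'(\Pi\setminus v)$, that is,
\begin{equation}\label{eq:theta}
\kappa'(\Pi\setminus v)\leq\theta.
\end{equation}

\begin{step}[3]
The lower bound
\end{step}

If $\theta\geq1$, then Lemma~\ref{lem:ears}(2) and~\eqref{eq:theta} give $2\theta+\delta''(\Pi)\geq1+(n-3)=N$.

Suppose $\theta=0$. By~\eqref{eq:theta}, $\kappa'(\Pi\setminus v)=0$ for some $v$. If $u$ is joined to $v$ by a diagonal, then the base of the ear at $u$ lies in $\Pi\setminus v$. So $\kappa'(\Pi\setminus u)=0$ as well. For $n\geq5$, the diagonals form a connected graph on the vertices. Hence $\kappa'$ vanishes on all proper subsets. The good triangles are then the same as for $C'=\cB^n$, and Lemma~\ref{lem:ears}(1) gives $\delta''(\Pi)\geq N$.

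In both cases,~\eqref{eq:codim} gives $\codim C\geq N/2$.

\begin{step}[4]
Sharpness
\end{step}

Let $G=PGL_2$, and let $S$ be a once-punctured closed surface of genus $g\geq1$. Then $N=4g-2$ and $\dim Y=6g+1$. The locus where $\rho(\pi)$ fixes the flag underlying $a_p$ has dimension $4g+2$. All edge functions vanish on it. Since every seed comes from a triangulation, this locus meets no $Y_\bi$. Its preimage under the flat surjection $Y\times_{\Hd}Y\to Y$ has codimension $2g-1=N/2$.
\end{proof}

The complement can be nonempty even without punctures. For $PGL_2$ and a pentagon, consider the configurations $(0,1,0,1,\infty)$ and $(\infty,0,1,0,1)$ in $\mathbb{P}^1$. They can be decorated so that the values of $\nu$ agree, because $H^5$ acts transitively on $\Hd$. Each is regular for exactly one triangulation, and the two triangulations differ. So the pair lies in none of the five cluster tori.

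\subsection{Necessity of the tags}

\begin{proof}[Proof of Theorem~\ref{thm:tags}]
In the listed cases, $Y_\bi\subset Y$ for every essential seed. This is clear without punctures. For $m=2$ and a once-punctured closed surface, it was shown in Step~1 of the proof of Theorem~\ref{thm:main}. In the other two cases $\varepsilon=0$, and $\bi_T$ is the only essential seed.

In all remaining cases there is a puncture $p$. Moreover, either $m\geq3$ and $N\geq2$, or $m=2$, $N\geq3$ and $|V|\geq2$. So Lemma~\ref{lem:intrinsic} applies, and we are free to choose $T$. If $m=2$, we choose it with no loop at $p$. To do so, forget $p$ and triangulate with at most one self-folded triangle. Then put $p$ inside a triangle, the self-folded one if there is one, and join it to the three corners.

\begin{step}[1]
A seed with $Y_\bi\not\subset Y$
\end{step}

We use the coordinates of~\cite{IHES}. A decorated flag is a sequence of nonzero decomposable vectors $a^{(i)}\in\bigwedge^i\mathbb{C}^m$ defining nested subspaces. The variables of a triangle are, up to sign, the determinants $a_1^{(i)}\wedge a_2^{(j)}\wedge a_3^{(k)}$ with $i+j+k=m$ and $i,j,k<m$.

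Let $e_1,\dots,e_d$ be the edges leaving $p$, and let $k_j$ be the index on $e_j$ nearest to this end. These indices are distinct. The arrows between them come from the corners at $p$ and form an oriented $d$-cycle. This is where we need the absence of loops when $m=2$. Let $a$ be the decorated flag at $\tilde p$, and let $v_j$ be the first vector of the decorated flag at the far end of the lift of $e_j$. Then
\[
A_{k_j}\doteq a^{(m-1)}\wedge v_j.
\]
Up to $\doteq$, the function $f=a^{(m-2)}\wedge v_1\wedge v_2$ is either a unit or a cluster variable whose index is not in the cycle. On $Y$, the equations $A_{k_1}=A_{k_2}=0$ put $v_1$ and $v_2$ in the hyperplane of $a$, so they imply $f=0$.

Mutate successively at $k_d,\dots,k_3$. Each mutation shortens the cycle, and we reach a seed with $\varepsilon_{k_1k_2}=0$. Then mutate at $k_1$ and $k_2$, and call the result $\bi$. By~\eqref{eq:Amut}, the original variables $A_{k_1}$ and $A_{k_2}$ equal $1+X_{k_1}$ and $1+X_{k_2}$ up to units of $L_\bi$, where the $X_k$ are the coordinates of $\bi$. The function $f$ is a unit of $L_\bi$. So the points of $Y_\bi$ with $X_{k_1}=X_{k_2}=-1$ are not in $Y$. Such points exist because $Y_\bi\to\cX_\bi$ is surjective.

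\begin{step}[2]
Nonexistence of an open immersion
\end{step}

Suppose that $\iota:\cD\to\cD_{G,S}$ is an open immersion extending the inverse of~\eqref{eq:FG}. By~\eqref{eq:Xcirc}, the functions $X_k(y)$ and $X_k(y^\circ)$ are regular and invertible on $\iota(\cD_\bi)$. This property descends along the flat projections to $Y$. By Lemma~\ref{lem:intrinsic}, $\iota(\cD_\bi)\subset\cV_\bi$. The composition $\cD_\bi\to\cV_\bi\cong\cD_\bi$ is the identity, so $\iota(\cD_\bi)=\cV_\bi$. Considering the points $(y,y)$, we get $Y_\bi\subset Y$, contrary to Step~1.
\end{proof}

\end{document}
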